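\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand\LL{\mathcal L}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\HH{\mathcal H}
\newcommand\un{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\var}{var}

\title{The optimal speed of mixing of towers with non-H\"older Jacobian and polynomial return time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the optimal speed of mixing of towers whose Jacobian has variations $O(n^{-\alpha})$ and whose return time has tail $O(n^{-\beta})$, with $\alpha,\beta>1$. For a regular observable and a bounded test function the exponent is $\min(\beta-1,\alpha-\frac12,\alpha-\frac1\beta)$, up to a logarithm if $\beta=2$. For two regular observables it is $\min(\beta-1,\alpha-\frac12)$. Thus the classical exponent $\alpha-1$ is not optimal, even for uniformly expanding maps, and the two obstructions to exponential mixing can reinforce each other.
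\end{abstract}

\section*{Introduction}

A tower may fail to mix exponentially because its return time has a heavy tail, or because its Jacobian is not H\"older. Suppose that the tail is $O(n^{-\beta})$ and that the logarithm of the Jacobian varies by $O(n^{-\alpha})$ on $n$-cylinders. When the Jacobian is H\"older, correlations are $O(n^{1-\beta})$ \cite{Y}, and this is optimal \cite{S1,G}. When the return time is bounded, one is dealing with Gibbs measures of summable variation. These have been studied by cones, by coupling, by finite rank approximation and by optimal transport \cite{KMS,BFG,Po,FJ,K}, and the best bound known to us is $O(n^{1-\alpha})$. Buzzi and Maume-Deschamps \cite{BM} combined the two difficulties. They obtained the exponent $\min(\alpha,\beta-\eps)-1$, which suggests that the two obstructions act independently.

In this paper we find the true exponent. Informally:

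\begin{theo*}
On a mixing tower as above, if $\varphi$ is as regular as the Jacobian and $\psi$ is bounded, then
$$
\left|\int\varphi\cdot\psi\circ F^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\right|
\le C(\varphi)\|\psi\|_\infty\left(n^{1-\beta}+n^{\frac12-\alpha}+n^{\frac1\beta-\alpha}\right),
$$
with a factor $\log n$ in the last term if $\beta=2$. None of the three terms can be improved. The last one disappears if $\psi$ is also regular.
\end{theo*}

\noindent{\it Remarks.}\\
1. The gain of $\sqrt n$ is already new for equilibrium states on mixing subshifts of finite type, and for expanding circle maps whose derivative has modulus of continuity $|\log r|^{-\alpha}$. For {\it normalized} potentials the better rate $n^{-\alpha}$ is known \cite{BFG}; see also \cite{GT}. Normalizing a potential costs a factor $n$ in its variations. We show that it costs exactly $\sqrt n$ in the correlations.\\
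2. The obstructions are not independent. If $1<\beta<2$ and $\alpha<\beta-1+1/\beta$, then together they can produce slower mixing than either can produce alone. For $\alpha=11/10$ and $\beta=3/2$, the Jacobian alone gives the exponent $3/5$, the return time alone gives $1/2$, and the two together give $13/30$. The exponent in \cite{BM} is $1/10$.\\
3. For two regular observables, the contribution of the Jacobian is only $n^{-\alpha}$ in mean square over $n$. So for $\beta>2$ correlations are summable for {\it every} $\alpha>1$, whereas the bound $n^{1-\alpha}$ requires $\alpha>2$.\\
4. The estimate of \cite{BM} is stated with $\|\psi\|_{L^1}$. On a tower of unbounded height this norm cannot be used: take $\varphi=(-1)^\ell$ on floor $\ell$ and $\psi=\varphi\un_{\{\ell\ge n\}}$. We therefore work with $\|\psi\|_\infty$.

\medbreak
\noindent{\it An application to intermittent maps with a non-H\"older branch.}\\
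Let $0<\gamma<1$ and $T(x)=x(1+2^\gamma x^\gamma)$ on $[0,\frac12)$. Let $T:[\frac12,1]\to[0,1]$ be a $C^1$ bijection with $T'>1$, whose derivative has modulus of continuity $O(|\log r|^{-\alpha})$. Then correlations of H\"older functions are $O(n^{1-1/\gamma}+n^{1/2-\alpha})$.\footnote{Induce on $[\frac12,1]$ by first return. The tail is $O(n^{-1/\gamma})$, and $\log(T^{R-1})'(Tx)$ is a uniformly H\"older function of $T^Rx$ on each branch \cite[Section 6]{Y}. The $k$-cylinders of the induced map, and their images before the first return, have exponentially small diameter. So Theorem \ref{t2} applies with $\beta=1/\gamma$.} For $\gamma\ge2/3$ this is the rate of the smooth case, whatever $\alpha>1$.

\medbreak
The gain comes from stationarity. The correlation at time $N$ is the expectation of the average $\frac1n\sum_{i<n}\varphi\circ F^i\cdot\psi\circ F^{N+i}$, where $n\approx N/3$. Outside an event of probability $O(n^{1-\beta})$, the two stretches of orbit involved are independent up to a {\it relative} error $O(n^{1-\alpha})$. This error multiplies the typical size of the average, which is $n^{-1/2}$, or $n^{1/\beta-1}$ for heavy tails. We know of no earlier use of this argument. Two auxiliary steps adapt known ideas. Alternating the transfer operator with projections on cylinders goes back to Liverani and Pollicott (see \cite{Po}), and our dyadic martingale decomposition is in the spirit of \cite{MW,PU}.

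Section \ref{s1} gives the precise statements. Section \ref{s2} introduces regular densities and stopping partitions, and Section \ref{s3} proves the approximate independence and the averaging inequality. Section \ref{s4} bounds the fluctuations of weighted Birkhoff sums. The upper bounds are deduced in Section \ref{s5}, and Section \ref{s6} shows that they are optimal.

\section{Setting, statement of the results}\label{s1}

Let $f_0$ be a non-singular map of a probability space $(\Delta_0,m)$. Let $\{\Delta_{0,j}\}$ be a finite or countable partition, on each element of which $f_0$ is invertible with a positive Jacobian $Jf_0$. Let $R:\Delta_0\to\{1,2,\dots\}$ be constant on each $\Delta_{0,j}$. The {\bf tower} is $\Delta=\{(x,\ell):0\le\ell<R(x)\}$, with the map
$$
F(x,\ell)=(x,\ell+1)\ \text{ if }\ell+1<R(x),\qquad F(x,R(x)-1)=(f_0x,0).
$$
We identify $\Delta_0$ with floor $0$, and write $\nu$ for the measure that is a copy of $m$ on each floor. Null sets are ignored. For $k\ge1$, let $\omega_k$ be the supremum of the oscillations of $\log Jf_0$ on the $k$-cylinders of $f_0$. We fix $\alpha,\beta>1$ and assume:
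\begin{itemize}
\item[(A.I)] {\bf Tail.} $m(R>n)=O(n^{-\beta})$.
\item[(A.II)] {\bf Generating partition.} The partition $\{\Delta_{0,j}\}$ generates under $f_0$.
\item[(A.III)] {\bf Variations.} $\sup_{k\ge1}k^\alpha\omega_k<\infty$.
\item[(A.IV)] {\bf Markov property and large images.} Each $f_0(\Delta_{0,j})$ is a union of elements of the partition, and $\eta:=\inf_jm(f_0\Delta_{0,j})>0$.
\item[(A.V)] {\bf Mixing.} $F$ has a mixing invariant probability $\mu=h\nu$ with $h>0$.
\end{itemize}
Condition (A.V) follows from the others when $F$ is irreducible and aperiodic; see \cite[Theorems 2.5 and 3.2]{ADU} and \cite[Section 3]{BM}. In \cite{BM} variations are measured on cylinders of $F$, which gives a stronger condition than (A.III). Our upper bounds use only (A.III), and our examples satisfy the stronger condition.

A {\bf cylinder of order $k\ge1$} is a set $Z=Y\times\{\ell\}\subset\Delta$, where $Y$ is a $k$-cylinder of $f_0$. Let $\var_k\varphi$ be the supremum of the oscillations of $\varphi$ on such sets. The space $\HH$ of {\bf regular observables} is defined by the norm
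$$
\|\varphi\|=\|\varphi\|_\infty+\sup_{k\ge1}k^\alpha\var_k\varphi .
$$
It contains the bounded H\"older functions of \cite{Y}. Put
$$
\Cor_n(\varphi,\psi)=\int\varphi\cdot\psi\circ F^n\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu,
\qquad
s_n=\begin{cases}n^{1/\beta}&\text{if }\beta<2,\\ \sqrt n\log(2n)&\text{if }\beta=2,\\ \sqrt n&\text{if }\beta>2.\end{cases}
$$
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the tower and on $\alpha,\beta$.

\begin{theo}\label{t1}
Assume (A.I--V). For all $\varphi\in\HH$, $\psi\in L^\infty$ and $n\ge1$,
$$
|\Cor_n(\varphi,\psi)|\lesssim\|\varphi\|\,\|\psi\|_\infty\left(n^{1-\beta}+n^{-\alpha}s_n\right).
$$
\end{theo}

\begin{theo}\label{t2}
Assume (A.I--V). For all $\varphi,\psi\in\HH$ and $n\ge1$,
\begin{align}
|\Cor_n(\varphi,\psi)|&\lesssim\|\varphi\|\,\|\psi\|\left(n^{1-\beta}+n^{\frac12-\alpha}\right),\label{point}\\
\Big(\frac1n\sum_{n\le k<2n}\Cor_k(\varphi,\psi)^2\Big)^{1/2}&\lesssim\|\varphi\|\,\|\psi\|\left(n^{1-\beta}+n^{-\alpha}\right).\label{square}
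\end{align}
If $\beta>2$, then $\sum_n|\Cor_n(\varphi,\psi)|<\infty$, and $\varphi$ satisfies the central limit theorem with variance $\Cor_0(\varphi,\varphi)+2\sum_{n\ge1}\Cor_n(\varphi,\varphi)$, possibly zero.
\end{theo}

\begin{theo}\label{t3}
Let $\alpha,\beta>1$. There are towers satisfying (A.I--V), with variations $O(n^{-\alpha})$ even on the $n$-cylinders of $F$, with the following properties.
\begin{itemize}
\item[(a)] In the first, $R\equiv1$ and $F$ is the full shift on four symbols. There are locally constant $\varphi,\psi$ with $\limsup_n n^{\alpha-\frac12}\Cor_n(\varphi,\psi)>0$.
\item[(b)] In the second, there are $\varphi\in\HH$ and $c>0$ such that, for all $n\ge1$,
$$
\Cor_n(\varphi,\varphi)\ge c\,n^{1-\beta},\qquad
\sup_{\|\psi\|_\infty\le1}\Cor_n(\varphi,\psi)\ge c\,n^{\frac1\beta-\alpha}.
$$
\end{itemize}
\end{theo}

Thus \eqref{point} and \eqref{square} are optimal for all $\alpha,\beta$. So is Theorem \ref{t1}, except that we do not determine the logarithmic factor when $\beta=2$ and $\alpha\le3/2$. By \eqref{square}, the lower bound in (a) cannot hold for all large $n$.

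\section{Regular densities and stopping partitions}\label{s2}

Let $\LL$ be the transfer operator of $F$ with respect to $\nu$. Set
$$
\Omega_k=\sum_{i>k}\omega_i,\qquad \Lambda=e^{\Omega_0}/\eta,
$$
so that $\Omega_k\lesssim k^{1-\alpha}$ for $k\ge1$. An integrable function $u\ge0$ is a {\bf regular density} if $u(x)\le e^{\Omega_k}u(y)$ whenever $x,y$ lie in the same cylinder of order $k$. Let $\KK$ be the set of regular densities $\rho$ supported in $\Delta_0$, with $\rho\le\Lambda$ and $\int\rho\,d\nu=1$.

The {\bf length} of a cylinder $Z=Y\times\{\ell\}$ of order $k$ is $\tau_Z=\sum_{i<k}R\circ f_0^i|_Y-\ell$. This is the time of the $k$-th visit to $\Delta_0$ after time $0$. The map $F^{\tau_Z}$ sends $Z$ bijectively onto one of the sets $f_0(\Delta_{0,j})$.

\begin{lem}\label{reg}
Let $u$ be a regular density.
\begin{itemize}
\item[(a)] $\LL u$ is a regular density.
\item[(b)] For every cylinder $Z$, the function $\LL^{\tau_Z}(u\un_Z)$ is a regular density, supported in $\Delta_0$ and bounded by $\Lambda\int_Zu\,d\nu$.
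\item[(c)] $\LL^n\rho\le\Lambda$ for all $\rho\in\KK$ and $n\ge0$.
\item[(d)] $h$ is a regular density, $h\le\Lambda$, and $D(n):=\sup_{\rho\in\KK}\|\LL^n\rho-h\|_{L^1(\nu)}$ decreases to $0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On the upper floors $\LL$ is a translation. Two points in a cylinder of order $k$ in $\Delta_0$ have their preimages paired, each pair lying in a cylinder of order $k+1$. Now use $\omega_{k+1}+\Omega_{k+1}=\Omega_k$.

(b) Let $Z$ have order $k$. Take two points of $F^{\tau_Z}Z$ in the same cylinder of order $i$, where $i=0$ imposes no condition. The logarithm of the ratio of the two values is at most $\Omega_{i+k}+\omega_{i+1}+\dots+\omega_{i+k}=\Omega_i$. The case $i=0$ and (A.IV) give the upper bound.

(c) For $n\ge1$, the set $F^{-n}\Delta_0$ is the disjoint union of the cylinders of length $n$. So (b) gives the bound on $\Delta_0$. A value on an upper floor is either zero or an earlier value on $\Delta_0$.

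(d) The regular densities bounded by $\Lambda$ form a compact subset of $L^1(\nu)$. Indeed, this set is closed, its elements oscillate by at most $\Lambda(e^{\Omega_k}-1)$ on cylinders of order $k$, and $\nu$ is finite. By (A.V), $\LL^n\rho\to h$ weakly for $\rho\in\KK$. By (a), (c) and compactness, the convergence holds in norm and $h$ belongs to the compact set. Since $\LL$ is a contraction fixing $h$, the convergence is monotone, and uniform on the compact set $\KK$.
\end{proof}

In particular, for every cylinder $Z$,
\begin{equation}\label{rhoZ}
\rho_Z:=\mu(Z)^{-1}\LL^{\tau_Z}(h\un_Z)\in\KK .
\end{equation}

Let $X$ be a random variable with $P(X>t)=\min(1,\Lambda\, m(R>t))$. Fix $\delta=1/(4EX)$ and put $k(n)=\lceil\delta n\rceil$. For $a\ge0$ and $n\ge1$, follow each orbit until its $k(n)$-th visit to $\Delta_0$ strictly after time $a$. This defines a partition $\PP(a,n)$ of $\Delta$ into cylinders. By construction,
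\begin{equation}\label{small}
\text{if $Z\in\PP(a,n)$ and $0\le i\le a$, then $F^iZ$ lies in a cylinder of order $k(n)$.}
\end{equation}
Call $Z\in\PP(a,n)$ {\bf short} if $\tau_Z\le a+n$, and {\bf long} otherwise.

\begin{lem}\label{long}
The long cylinders of $\PP(0,n)$ have total $\nu$-measure $\lesssim n^{1-\beta}$. The long cylinders of $\PP(a,n)$ have total $\mu$-measure $\lesssim n^{1-\beta}$, uniformly in $a$.
\end{lem}

\begin{proof}
The second claim follows from the first, because $\mu\le\Lambda\nu$ is invariant. The points whose first visit to $\Delta_0$ occurs after time $n/2$ have measure $\lesssim n^{1-\beta}$, by (A.I).

Apply Lemma \ref{reg}(b) with $u=1$. Conditionally on the cylinder of order $i$, the gap between the $i$-th and the $(i+1)$-th visits is stochastically smaller than $X$. So it suffices to bound $P(X_1+\dots+X_k>n/2)$ for independent copies $X_i$ of $X$ and $k=k(n)-1\le\delta n$. This event is unchanged if $X_i$ is replaced by $X_i'=\min(X_i,n)$, and the sum has mean at most $n/4$. For $p>\max(2,\beta)$, Rosenthal's inequality bounds its probability by a constant times
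$$
n^{1-p}E(X_1')^p+\big(n^{-1}E(X_1')^2\big)^{p/2}.
$$
The first term is $O(n^{1-\beta})$. Since $\beta>1$, we have $n^{-1}E(X_1')^2=O(n^{-c})$ for some $c>0$. So the second term is $O(n^{1-\beta})$ as well when $p$ is large.
\end{proof}

\section{Decoupling and averaging}\label{s3}

We first separate the effects of the two obstructions. The Jacobian causes a small relative error, while the return time causes an error of small mass.

\begin{prop}\label{two}
There is $C$ such that, for all $\rho\in\KK$ and $N\ge1$,
$$
|\LL^N\rho-h|\le CN^{1-\alpha}h+e
$$
for some function $e\ge0$ with $\int e\,d\nu\le CN^{1-\beta}$.
\end{prop}

\begin{proof}
{\it Step 1: a recursive inequality.} Let $\eps_n=e^{2\Omega_{k(n)}}-1\lesssim n^{1-\alpha}$. Take $n$ so large that $\eps_n\le\frac12$, and let $N\ge2n$. Put $u=\LL^n\rho$ and, for $Z\in\PP(0,n)$, $\lambda_Z=\int_Z(u-h)\,d\nu$. Then $\sum\lambda_Z=0$ and $\sum|\lambda_Z|\le D(n)$.

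Both $u$ and $h$ are regular densities, so $u/h$ varies by a factor at most $1+\eps_n$ on each $Z$. Comparing it with its $\mu$-average on $Z$ gives
$$
\Big|u-h-\sum_Z\lambda_Z\frac{h\un_Z}{\mu(Z)}\Big|\le\eps_nu .
$$
Apply $\LL^{N-n}$ and subtract $\sum\lambda_Zh=0$. By \eqref{rhoZ},
$$
|\LL^N\rho-h|\le\eps_n\LL^N\rho+\sum_{Z\text{ short}}|\lambda_Z|\,|\LL^{N_Z}\rho_Z-h|+e_1,
$$
where $N_Z=N-n-\tau_Z\ge N-2n$ and $e_1$ collects the long cylinders. By Lemmas \ref{reg} and \ref{long},
$$
\int e_1\,d\nu\le2\sum_{Z\text{ long}}\int_Z(u+h)\,d\nu\lesssim n^{1-\beta}.
$$
Since $\LL^N\rho\le h+|\LL^N\rho-h|$ and $\eps_n\le\frac12$, we obtain
\begin{equation}\label{rec}
|\LL^N\rho-h|\le2\eps_nh+2\sum_{Z\text{ short}}|\lambda_Z|\,|\LL^{N_Z}\rho_Z-h|+2e_1 .
\end{equation}

{\it Step 2: a first rate.} Let $\kappa=\min(\alpha,\beta)-1$. Integrating \eqref{rec} with $N=3n$ gives $D(3n)\le2D(n)^2+Cn^{-\kappa}$. As $D(n)\to0$, for large $n$ this yields
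$$
(3n)^\kappa D(3n)\le\tfrac12\,n^\kappa D(n)+3^\kappa C .
$$
Since $D$ is monotone, $D(n)\lesssim n^{-\kappa}$.

{\it Step 3: iteration.} Fix an integer $q$ with $q\kappa\ge\beta-1$. For large $N$, let $n=\lfloor N/2q\rfloor$ and $\theta=2D(n)\le\frac12$. Apply \eqref{rec} $q$ times with this $n$, each time to all the terms $|\LL^{N_Z}\rho_Z-h|$ produced by the previous step. This is allowed because each step lowers the exponent by at most $2n$. After $i$ steps these terms have total weight at most $\theta^i$.

The multiples of $h$ therefore add up to at most $4\eps_nh$. All the other terms have total integral $\lesssim n^{1-\beta}+2\theta^q\lesssim n^{1-\beta}$. Bounded values of $N$ are absorbed in the constant.
\end{proof}

Double integrals below are taken with respect to $d\mu(x)\,d\mu(z)$.

\begin{lem}[Decoupling]\label{dec}
Let $t\ge a+2n$, and let $W$ be a bounded measurable function on $\Delta\times\Delta$. Suppose that $W(\cdot,z)$ oscillates by at most $w(z)$ on each element of $\PP(a,n)$. Then
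$$
\left|\int W(x,F^tx)\,d\mu(x)-\iint W\right|\lesssim n^{1-\alpha}\iint|W|+n^{1-\beta}\|W\|_\infty+\int w\,d\mu .
$$
\end{lem}

\begin{proof}
Replace $W(\cdot,z)$ on each $Z\in\PP(a,n)$ by its $\mu$-average $W_Z(z)$. This changes the first integral by at most $\int w\,d\mu$. It does not change $\iint W$, and it does not increase $\iint|W|$ or $\|W\|_\infty$.

The long cylinders contribute $\lesssim n^{1-\beta}\|W\|_\infty$, by Lemma \ref{long}. A short cylinder $Z$ contributes
$$
\mu(Z)\int W_Z\cdot(\LL^{t-\tau_Z}\rho_Z-h)\,d\nu,
$$
with $t-\tau_Z\ge n$. Apply Proposition \ref{two} and sum over $Z$.
\end{proof}

The next inequality is the source of the gain.

\begin{lem}[Averaging]\label{av}
Let $\varphi$ and $G$ be bounded, one of them with zero mean. Let $N\ge3$ and $n=\lfloor N/3\rfloor$. Then
$$
|\Cor_N(\varphi,G)|\lesssim n^{-\alpha}\iint\Big|\sum_{i<n}\varphi(F^ix)G(F^iz)\Big|+\big(n^{1-\beta}\|\varphi\|_\infty+\var_{k(n)}\varphi\big)\|G\|_\infty .
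$$
\end{lem}

\begin{proof}
Let $W(x,z)=\frac1n\sum_{0\le i<n}\varphi(F^ix)G(F^iz)$. By invariance of $\mu$,
$$
\int W(x,F^Nx)\,d\mu(x)=\Cor_N(\varphi,G),\qquad\iint W=0 .
$$
Apply Lemma \ref{dec} with $a=n$ and $t=N$. By \eqref{small} we may take $w=\|G\|_\infty\var_{k(n)}\varphi$.
\end{proof}

\section{Fluctuations of weighted sums}\label{s4}

Let $\sigma_n$ be the supremum of $\|\sum_{i<n}c_i\,\varphi\circ F^i\|_{L^1(\mu)}$ over all real $|c_i|\le1$ and all $\varphi$ with zero mean and $\|\varphi\|\le1$. This sequence is non-decreasing, and $\sigma_n\le n$.

\begin{prop}\label{fluct}
We have $\sigma_n\lesssim s_n$.
\end{prop}

The mixing rate of Section \ref{s3} need not be summable, so we cannot simply add up covariances. Instead we bound $\sigma_n$ in terms of its values at smaller scales. Fix $\varphi$ and $(c_i)$ as above. Write $S_I=\sum_{i\in I}c_i\,\varphi\circ F^i$, and let $E_t$ be the conditional expectation, under $\mu$, given $F^t$.

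\subsection{One block}

\begin{lem}\label{block}
Let $I=[s,s+p)$ and $t=s+3p$. Then $E_tS_I=A_I+B_I$, where $A_I$ and $B_I$ are functions of $F^t$ and
$$
\|A_I\|_\infty\lesssim p^{1-\alpha}(1+\sigma_p),\qquad\|B_I\|_1\lesssim p^{2-\beta},\qquad\|B_I\|_2\lesssim p^{(3-\beta)/2}.
$$
\end{lem}

\begin{proof}
By invariance we may take $s=0$. Write $E_tS_I=Y\circ F^t$, so that $|Y|\le p$. Apply Lemma \ref{dec} with $a=n=p$ and $W(x,z)=S_I(x)G(z)$. By \eqref{small} we may take $w\lesssim p^{1-\alpha}|G|$. Hence
$$
\left|\int YG\,d\mu\right|\le a_p\|G\|_1+Cp^{2-\beta}\|G\|_\infty,\qquad a_p:=Cp^{1-\alpha}(1+\sigma_p).
$$
The choice $G=\operatorname{sign}(Y)\un_{\{|Y|>a_p\}}$ gives $\int(|Y|-a_p)_+\,d\mu\le Cp^{2-\beta}$. Let $A_I$ be $Y\circ F^t$ truncated to $[-a_p,a_p]$, and let $B_I$ be the remainder. The $L^2$ bound follows from $|B_I|\le p$.
\end{proof}

\subsection{Summation over scales}

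\begin{proof}[Proof of Proposition \ref{fluct}]
It suffices to treat the case where $n$ is a power of $2$. For a dyadic interval $I=[bp,(b+1)p)\subset[0,n)$, put $t(I)=(b+3)p$. If $\hat I$ is the dyadic parent of $I$, then $t(I)\le t(\hat I)\le t(I)+3p$. Let $\Pi_I=E_{t(I)}-E_{t(\hat I)}$. Telescoping along the dyadic intervals that contain each $i$ gives
$$
S_{[0,n)}=\sum_{i<n}(E_i-E_{i+3})S_{\{i\}}+\sum_{I\ne[0,n)}\Pi_I(A_I+B_I)+A_{[0,n)}+B_{[0,n)} .
$$
For fixed $p$, and $b$ in a fixed class modulo $3$, the $\Pi_I$ are mutually orthogonal projections of $L^2(\mu)$. The same holds for the $E_i-E_{i+3}$, so the first sum has norm $\lesssim\sqrt n$.

There are $n/p$ intervals of length $p$. We use orthogonality for the $A_I$. For the $B_I$ we use either orthogonality or the triangle inequality in $L^1$. Lemma \ref{block} then gives
$$
\sigma_n\lesssim\sqrt n+\sum_{p\le n}\sqrt{n/p}\;p^{1-\alpha}(1+\sigma_p)+\sum_{p\le n}\min\big(\sqrt n\,p^{1-\beta/2},\,np^{1-\beta}\big),
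$$
where $p$ runs over powers of $2$. The last sum is $\lesssim s_n$. For $\beta\ge2$, use the first entry of the minimum. For $\beta<2$, use the first entry when $p\le n^{1/\beta}$ and the second otherwise.

Since $s_n/\sqrt n$ is non-decreasing, the numbers $y_p=(1+\sigma_p)/s_p$ satisfy
$$
y_n\le C+C\sum_{p\le n}p^{1-\alpha}y_p .
$$
Choose $p_0$ with $C\sum_{p>p_0}p^{1-\alpha}\le\frac12$. Then $\max_{p\le n}y_p\le C'+\frac12\max_{p\le n}y_p$, so $(y_p)$ is bounded.
\end{proof}

\section{The upper bounds}\label{s5}

We may assume that $\varphi$ has zero mean and that $\|\varphi\|\le1$. Then $\var_{k(n)}\varphi\lesssim n^{-\alpha}$.

\subsection{Proof of Theorem \ref{t1}}

Let $|\psi|\le1$ and apply Lemma \ref{av} with $G=\psi$. For fixed $z$, the numbers $c_i=\psi(F^iz)$ are admissible weights. So the double integral is at most $\sigma_n$, and Proposition \ref{fluct} concludes the proof. \qed

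\subsection{Proof of Theorem \ref{t2}}

Let $\psi$ also have zero mean and $\|\psi\|\le1$. Let $c(k)$ be the maximum of $|\Cor_k|$ over the four pairs in $\{\varphi,\psi\}^2$, and let $A(N)=\sum_{0\le k<N}c(k)$.

{\it The mean square bound.} Apply Lemma \ref{av} with $G=\sum_{k<N}a_k\,\psi\circ F^k$, where $\sum a_k^2=1$. Then $\|G\|_\infty\le\sqrt N$ and $\Cor_N(\varphi,G)=\sum a_k\Cor_{N+k}(\varphi,\psi)$. The sum in the lemma equals
$$
\sum_{i<n}\sum_{j<2N}M_{ij}\,\varphi(F^ix)\psi(F^jz),\qquad M_{ij}=a_{j-i},\qquad\sum_{i,j}M_{ij}^2=n,
$$
with $a_k=0$ outside $[0,N)$. The covariance matrices $\Gamma_\varphi$ of $(\varphi\circ F^i)_{i<n}$ and $\Gamma_\psi$ of $(\psi\circ F^j)_{j<2N}$ have operator norm at most $2A(2N)$. So the square of this sum has double integral
$$
\operatorname{tr}(M^T\Gamma_\varphi M\Gamma_\psi)\le4nA(2N)^2 .
$$
Taking the supremum over $(a_k)$, for each of the four pairs, we get
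\begin{equation}\label{l2}
\Big(\sum_{N\le k<2N}c(k)^2\Big)^{1/2}\lesssim N^{\frac12-\alpha}\big(1+A(2N)\big)+N^{\frac32-\beta}.
\end{equation}
By the Cauchy--Schwarz inequality,
$$
A(2N)-A(N)\lesssim N^{1-\alpha}\big(1+A(2N)\big)+N^{2-\beta}.
$$
Sum this over powers of $2$. As $\sum_j2^{j(1-\alpha)}<\infty$, the terms involving $A$ can be absorbed as at the end of Section \ref{s4}. This gives
$$
A(N)\lesssim1+N^{2-\beta}\log(2N).
$$
For $\beta>2$ this proves summability. For every $\beta$, substituting it in \eqref{l2} and using $\alpha>1$ proves \eqref{square}.

{\it The pointwise bound.} From \eqref{square} we get $\sum_{k<n}c(k)^2\lesssim1+n^{3-2\beta}\log(2n)$. Hence
\begin{align*}
\iint\Big(\sum_{i<n}\varphi(F^ix)\psi(F^iz)\Big)^2&=\sum_{i,j<n}\Cor_{|i-j|}(\varphi,\varphi)\Cor_{|i-j|}(\psi,\psi)\\
&\lesssim n+n^{4-2\beta}\log(2n).
\end{align*}
Lemma \ref{av} with $G=\psi$ now bounds $|\Cor_N(\varphi,\psi)|$ by a constant times
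$$
n^{\frac12-\alpha}+n^{2-\alpha-\beta}\sqrt{\log(2n)}+n^{1-\beta}.
$$
The middle term is $\lesssim n^{1-\beta}$, which proves \eqref{point}.

{\it The central limit theorem.} Let $\beta>2$, and let $P$ be the transfer operator with respect to $\mu$. Lemma \ref{block} and Proposition \ref{fluct} show that, for $2p<r\le3p$,
$$
\Big\|\sum_{2p<k\le r}P^k\varphi\Big\|_2\lesssim p^{\frac32-\alpha}+p^{(3-\beta)/2}.
$$
Summing over geometrically growing $p$ gives $\|\sum_{k<n}P^k\varphi\|_2=O(n^\theta)$ for some $\theta<\frac12$. For an ergodic map, this bound implies the central limit theorem with variance $\lim_n\frac1n\|\sum_{k<n}\varphi\circ F^k\|_2^2$ \cite{MW,T}. By summability, this limit is the stated series. \qed

\section{Conclusion: optimality of the rates}\label{s6}

We prove Theorem \ref{t3}. In both examples the base map is the full shift $T$ on a finite or countable alphabet, with a potential $\Phi$ such that $\sum_{k\ge1}\var_k\Phi<\infty$ and $\sum_a\sup_{[a]}e^\Phi<\infty$.

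By \cite{W,S2}, there is a probability $m$ with Jacobian $\lambda e^{-\Phi}$ for some $\lambda>0$. There is also an invariant Gibbs probability $\mu_0=h_0m$, with $\var_k\log h_0\le\sum_{i>k}\var_i\Phi$ for $k\ge0$. The value $R=1$ will occur, so the towers are aperiodic and satisfy (A.V). Their measure $\mu$ is the normalized lift of $\mu_0$.

We extend $\mu_0$ to two-sided sequences and use the usual Gibbs equations:
\begin{itemize}
\item[(G)] The conditional law of finitely many symbols, given all the others, is proportional to $\exp\sum_{i\in\mathbb Z}\Phi\circ T^i$, where only the differences of this sum between configurations matter.
\end{itemize}
Indeed, if one conditions only on the other coordinates in $[-N,\infty)$, the weight is $h_0\circ T^{-N}\exp\sum_{i\ge-N}\Phi\circ T^i$. The influence of the first factor vanishes as $N\to\infty$.

\subsection{The term $n^{1/2-\alpha}$}

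The symbols are pairs $(\xi_i,\zeta_i)\in\{-1,1\}^2$, and $R\equiv1$, so $\mu=\mu_0$. With $n_j=j!$, put
$$
U_j=n_j^{-1/2}\sum_{0\le i<n_j}\xi_i\,\zeta_{i+n_j},\qquad\Phi=\sum_{j\ge1}n_j^{-\alpha}\tanh U_j,\qquad r_j=n_j^{\frac12-\alpha}.
$$
Then $\var_k\Phi\le2\sum_{2n_j>k}n_j^{-\alpha}\lesssim k^{-\alpha}$. The previous sections apply with $\beta=\alpha+1$.

Changing all signs preserves $\Phi$, hence also its unique Gibbs measure. So $\int\zeta_0\,d\mu=0$, and Theorem \ref{t2} gives
$$
\Gamma:=\sum_{k\in\mathbb Z}\Big|\int\zeta_0\zeta_k\,d\mu\Big|<\infty .
$$
By the Gibbs property, the joint law of the first $n_j$ symbols and of the following ones is bounded by a constant times the product of their laws. Therefore $\int U_j^2\,d\mu\lesssim\Gamma$.

{\it The field acting on $\xi_0$.} For $-n_j<i\le0$, write $U_j\circ T^i=V_{j,i}+n_j^{-1/2}\xi_0\zeta_{n_j}$, where $V_{j,i}$ does not involve $\xi_0$. By (G), the conditional law of $\xi_0$ given everything else is proportional to $e^{\xi_0H}$. Here $H=\sum_jH_j$, $H_j=\zeta_{n_j}b_j$, and
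$$
b_j=\tfrac12n_j^{-\alpha}\sum_{-n_j<i\le0}\Big[\tanh(V_{j,i}+n_j^{-1/2})-\tanh(V_{j,i}-n_j^{-1/2})\Big].
$$
We have $0<b_j\le r_j$. Since $\int U_j^2\,d\mu$ is bounded, Chebyshev's inequality gives $\int b_j\,d\mu\ge c\,r_j$ for some $c>0$. The function $H_j$ depends only on the coordinates in $(-n_j,2n_j)$.

The conditional expectation of $\xi_0e^{-\xi_0H}$ given everything but $\xi_0$ is zero. Hence
$$
\int\xi_0e^{-\xi_0H}\zeta_{n_j}\,d\mu=0 .
$$
Let $g_j=\xi_0\exp(-\xi_0\sum_{i<j}H_i)$. Since $\sum_{i>j}r_i=o(r_j)$, we have $\xi_0e^{-\xi_0H}=g_j(1-\xi_0H_j)+o(r_j)$ uniformly. As $|g_j|$ is bounded below, there is $c_1>0$ such that, for large $j$,
\begin{equation}\label{main}
\int g_j\,\zeta_{n_j}\,d\mu=\int|g_j|\,b_j\,d\mu+o(r_j)\ge c_1r_j .
\end{equation}

{\it Replacing $g_j$ by a fixed observable.} For $j>l\ge2$, let $g=(g_j-g_l)\circ T^{n_{j-1}}$. It depends only on the first $3n_{j-1}$ symbols, and $\|g\|_\infty\lesssim r_l$. Apply Lemma \ref{av} to $g$ and $G=\zeta_0$, with $N=n_j+n_{j-1}$. For large $j$ we have $k(n)\ge3n_{j-1}$, so $\var_{k(n)}g=0$. Moreover,
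$$
\iint\Big(\sum_{i<n}g(T^ix)\,\zeta_i(z)\Big)^2\le n\Gamma\|g\|_\infty^2 .
$$
Hence $|\int(g_j-g_l)\zeta_{n_j}\,d\mu|\le Cr_lr_j$, with $C$ independent of $l$ and $j$. Fix $l$ with $Cr_l\le c_1/2$, and set $\varphi=g_l\circ T^{n_{l-1}}$ and $\psi=\zeta_0$. These are locally constant functions of the one-sided sequence. By \eqref{main},
$$
\Cor_{n_j+n_{l-1}}(\varphi,\psi)\ge\tfrac12c_1\,n_j^{\frac12-\alpha}
$$
for all large $j$. This proves (a). \qed

\subsection{The terms $n^{1-\beta}$ and $n^{1/\beta-\alpha}$}

The idea is that a column of height $n^{1/\beta}$ occurs about once in $n$ steps. It is visible from about $n$ earlier returns, and each of these can couple it with strength $n^{-\alpha}$ to the next such column.

The symbols are triples $x_i=(R_i,\xi_i,\zeta_i)$, with $R_i\ge1$ an integer and $\xi_i,\zeta_i=\pm1$. The return time is $R(x)=R_0$. An index $i$ has {\bf class} $j\ge0$ if $2^j\le R_i<2^{j+1}$. Let $n_j=\lceil2^{j\beta}\rceil$ and $q_j=Mn_j$, where the integer $M>4$ is chosen below.

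The {\bf $j$-window} of $x$ is the set of $i\ge1$ with $R_1+\dots+R_{i-1}<q_j$. Put $\Phi_j=\xi_a\zeta_b$ if this window contains exactly two indices $a<b$ of class $j$, and $\Phi_j=0$ otherwise. Define
$$
\Phi=-(1+\beta)\log R_0+\sum_{j\ge0}q_j^{-\alpha}\Phi_j .
$$
Starting from the top of a column, $\Phi_j$ is determined by the next $q_j$ steps of the itinerary under $F$. So the log-Jacobian varies by at most $2\sum_{q_j\ge n}q_j^{-\alpha}=O(n^{-\alpha})$ on the $n$-cylinders of $F$.

Both $\sum_jq_j^{-\alpha}$ and $\sum_{k\ge1}\var_k\Phi\le2\sum_jq_j^{1-\alpha}$ are bounded independently of $M$. Consequently, for some $C$ independent of $M$,
\begin{equation}\label{cond}
C^{-1}r^{-1-\beta}\le\mu_0(R_0=r\mid x_1,x_2,\dots)\le Cr^{-1-\beta}.
\end{equation}
In particular (A.I) holds.

{\it The spins given the heights.} Let $a^+$ be the first index after $a$ with the same class as $a$. The part of $\sum_i\Phi\circ T^i$ that involves the spins is $\sum_aK_a\xi_a\zeta_{a^+}$. The couplings $K_a\ge0$ are finite and depend only on the heights $(R_i)$. The map $a\mapsto a^+$ is injective. So, by (G), the conditional law of $(\xi_0,\zeta_{0^+})$ given everything else is proportional to $\exp(K_0\xi_0\zeta_{0^+})$. Writing $E_R$ for the expectation given the heights, we get
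\begin{equation}\label{spins}
E_R(\xi_0)=0,\qquad E_R(\xi_0\xi_b)=\un_{\{b=0\}},\qquad E_R(\xi_0\zeta_b)=\un_{\{b=0^+\}}\tanh K_0 .
\end{equation}

Let $\varphi(x,\ell)=\xi_0$. It belongs to $\HH$ and has zero mean. By \eqref{spins} and \eqref{cond},
$$
\Cor_N(\varphi,\varphi)=\mu\{(x,\ell):\ell+N<R_0\}\ge cN^{1-\beta}.
$$
This is the first inequality of (b).

{\it A set on which the coupling is strong.} Let $j$ be large, $n=n_j$ and $q=q_j$. Let $\mathcal E_j$ be the event on which:
\begin{enumerate}
\item no index in $[-n,-1]$ has class $j$, and $R_{-n}+\dots+R_{-1}\le q/4$;
\item the index $0$ has class $j$;
\item exactly one index in $[1,2n]$ has class $j$, this index exceeds $n$, and $R_1+\dots+R_{2n}\le q/4$;
\item no index in $(2n,q]$ has class $j$.
\end{enumerate}
Condition on all later symbols. By \eqref{cond}, an index then has class $j$ with probability comparable to $1/n$, and its height has bounded mean, uniformly in $M$. So the requirements on classes in 1 and in 3 each have conditional probability at least some $c_0>0$ independent of $M$. By Markov's inequality, each requirement on the sum of heights fails with conditional probability $O(1/M)$. Fix $M$ so that this is at most $c_0/2$.

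Condition 4 has conditional probability at least $(1-C/n)^{Mn}$, which is bounded below. Condition 2 has conditional probability at least $c/n$. Multiplying from right to left gives $\mu_0(\mathcal E_j)\ge c/n$.

On $\mathcal E_j$, consider a $j$-window beginning at an index in $[-n,0]$. It contains $0^+$, because $q/4+2^{j+1}+q/4<q$. It contains no index larger than $q$. So its indices of class $j$ are exactly $0$ and $0^+$. Therefore
$$
K_0\ge nq^{-\alpha}=M^{-\alpha}n^{1-\alpha}\qquad\text{on }\mathcal E_j .
$$

{\it The test function.} Let $\psi_j(x,\ell)=\zeta_b$, where $b$ is the first index $\ge1$ of class $j$. Then $\psi_j\circ F^N(x,\ell)=\zeta_{b'}$ for an index $b'$ depending only on $N$, $\ell$ and the heights. By \eqref{spins}, $E_R(\xi_0\zeta_{b'})\ge0$ in all cases. If $N\le n$ and $x\in\mathcal E_j$, then $b'=0^+$ for each of the $R_0\ge2^j$ values of $\ell$. Hence, for all $N\le n_j$,
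$$
\Cor_N(\varphi,\psi_j)\ge\frac{2^j\,\mu_0(\mathcal E_j)}{\int R\,d\mu_0}\,\tanh\big(M^{-\alpha}n_j^{1-\alpha}\big)\ge c\,n_j^{\frac1\beta-\alpha}.
$$
Given $N$, take the first sufficiently large $j$ with $n_j\ge N$. Then $n_j\lesssim N$, and the second inequality of (b) follows. \qed

\end{document}
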